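\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.72,0.74}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\lecx}{\le_{\textup{cx}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Law}{Law}

\title[Log-concavity and the Wasserstein distance along heat flows]{Characterization of log-concavity by the convexity of the Wasserstein distance along heat flows}
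\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a probability measure on $\R^d$ with finite second moment and let $\mu_\Sigma$ be its convolution with the centered Gaussian law of covariance $\Sigma$. We prove that $\mu$ is log-concave if and only if $\Sigma\mapsto W_2^2(\mu_\Sigma,\nu)$ is convex for every $\nu$. In particular, the squared Wasserstein distance to an arbitrary measure is convex in time along the heat flow started from a log-concave measure. For Gaussian noise, this extends to every dimension the Lewis--Thompson characterization of log-concave laws on the line by dispersion. We give equivalent formulations in terms of the convex order, of Wasserstein projections in this order, and of the perimeter of Laguerre partitions with prescribed masses, for which we also obtain a sharp lower bound. The proof rests on a Bochner inequality for the whole family of conditional laws of an entropic transport plan.
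\end{abstract}

\maketitle

\section{Introduction}

A probability measure $\mu$ on $\R^d$ is log-concave if $\mu((1-\lambda)A+\lambda B)\ge\mu(A)^{1-\lambda}\mu(B)^\lambda$ for all compact sets $A,B$ and all $\lambda\in(0,1)$. On the line, these laws can be recognized from their response to noise. By a theorem of Lewis and Thompson~\cite{LT} (see also Section~3.B of~\cite{SS}), the law of $X$ is log-concave if and only if adding an independent random variable to $X$ never decreases the distance between two quantiles. In higher dimension, the usual substitute for the quantile function is the optimal transport to a reference measure, see Ekeland, Galichon and Henry~\cite{EGH}. The problem addressed in this paper is whether log-concavity on $\R^d$ can be recognized from the response of optimal transport to Gaussian noise.

For $m,\nu$ in the set $\cP_2(\R^d)$ of probability measures with finite second moment, the maximal covariance and the Wasserstein distance are given by
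\begin{equation}\label{defC}
C(m,\nu)=\max_{X\sim m,\,Y\sim\nu}\E\ip XY,\qquad
W_2^2(m,\nu)=\int|x|^2\,dm+\int|y|^2\,d\nu-2C(m,\nu).
\end{equation}
For $\Sigma$ in the cone $\cS_+$ of positive semidefinite $d\times d$ matrices, let $\gamma_\Sigma$ be the centered Gaussian law with covariance $\Sigma$, and set $\mu_\Sigma=\mu*\gamma_\Sigma$. When $d=1$ and $\nu$ is a Bernoulli law, the derivative of $s\mapsto C(\mu_s,\nu)$ is half the density of $\mu_s$ at one of its quantiles (see Section~\ref{secd1}). This density decreases when the quantiles move apart. The spreading of the quantiles thus amounts to the concavity of $s\mapsto C(\mu_s,\nu)$, that is, to the convexity of $s\mapsto W_2^2(\mu_s,\nu)$, and this formulation makes sense in any dimension.

Some assumption on $\mu$ is needed. If $\mu=\nu=\frac12(\delta_{-1}+\delta_1)$ and $G$ is a standard normal variable, then
$$W_2^2(\mu_s,\nu)=\E\big[(|1+\sqrt sG|-1)^2\big]=s-4\,\E[(\sqrt sG-1)^+].$$
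This function has slope $1$ at the origin and is smaller than $s$ for $s>0$, so it is not convex. Besides, the definition of $C$ as a maximum works against concavity: it shows that $\sigma\mapsto C(\mu_{\sigma\sigma^T},\nu)$ is \emph{convex} on the space of matrices, whatever $\mu$ is.

Apart from dimension one, the convexity of $\Sigma\mapsto W_2^2(\mu_\Sigma,\nu)$ is classical when $\mu$ and $\nu$ are both Gaussian, thanks to the explicit formula for the distance~\cite{BJL}. We know of no published treatment of the general question. The closest result is due to Klartag and Putterman~\cite{KP}, who show that a log-concave $\mu$ is the image of $\mu_{sI}$ under a contraction. This is another way to express dispersion in $\R^d$. Their contraction comes from the construction of Kim and Milman~\cite{KM} rather than from optimal transport, and their theorem does not concern the distance to a third measure. Costa's concavity of the entropy power~\cite{Costa} is a second order statement along the heat flow, but it holds for all initial laws and so cannot detect log-concavity.

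In Section~\ref{secmain}, we prove that $\Sigma\mapsto W_2^2(\mu_\Sigma,\nu)$ is convex for every log-concave $\mu$ and every $\nu\in\cP_2(\R^d)$. We work with the entropic regularization of the transport problem. The conditional laws of the entropic plan given the $\nu$-variable are log-concave. This was exploited by Chewi and Pooladian~\cite{CP} through the Brascamp--Lieb inequality and by Delalande~\cite{Del} through the Pr\'ekopa--Leindler inequality. In a related way, Zhang~\cite{Zhang} applies displacement convexity to conditional laws given a label in order to compare weak and strong moments. Bounding the variance under each conditional law separately loses a factor $2$ in our problem, and we need the exact constant. We recover this factor by using vector fields, one for each conditional law, whose weighted average vanishes at every point. The general scheme is the $L^2$ method, by which Cordero-Erausquin, Fradelizi and Maurey~\cite{CFM} gained a factor $2$ from central symmetry; see also~\cite{BK}. No symmetry is assumed here.

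Section~\ref{seccx} translates the result in terms of the convex order and of the Wasserstein projections in this order studied by Alfonsi, Corbetta and Jourdain~\cite{ACJ}. We use this translation in Section~\ref{secconv} to show that only log-concave measures have these properties. Section~\ref{seclag} returns to the geometric meaning of dispersion. In $\R^d$, the intervals between quantiles become Laguerre cells with prescribed masses, and the density at a quantile becomes the weighted perimeter of the partition. We show that this perimeter is non-increasing along the heat flow and bound it from below.

\section{Convexity of the squared Wasserstein distance in the covariance}\label{secmain}

\subsection{Statement and proof}

\begin{theorem}\label{thmmain}
Let $\mu$ be a log-concave probability measure on $\R^d$ and let $\nu\in\cP_2(\R^d)$. Then $\Sigma\mapsto W_2^2(\mu_\Sigma,\nu)$ is convex on $\cS_+$. Equivalently, $\Sigma\mapsto C(\mu_\Sigma,\nu)$ is concave on $\cS_+$.
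\end{theorem}

The two statements are equivalent by~\eqref{defC}, because the second moment of $\mu_\Sigma$ is affine in $\Sigma$. We will use the following facts from Borell~\cite{Bo1,Bo2}. Log-concave measures have moments of all orders. Their class is stable under convolution and weak limits. A probability measure with a positive continuous density $e^{-V}$ is log-concave if and only if $V$ is convex. We also recall the Kantorovich duality for a finitely supported measure $\nu=\sum_{i=1}^Np_i\delta_{y_i}$ with positive weights (see e.g.~\cite{Villani}):
\begin{equation}\label{dual}
C(m,\nu)=\min_{b\in\R^N}\Big\{\sum_{i=1}^Np_ib_i+\int\max_{1\le i\le N}\big(\ip{y_i}x-b_i\big)\,m(dx)\Big\}.
\end{equation}

We are going to smooth the maximum in~\eqref{dual}. For $y_1,\dots,y_N\in\R^d$ and $b\in\R^N$, set
\begin{equation}\label{defF}
F_b(x)=\log\sum_{i=1}^Ne^{\ip{y_i}x-b_i},\qquad \pi_i(x)=e^{\ip{y_i}x-b_i-F_b(x)},\qquad z_i(x)=y_i-\sum_{j=1}^N\pi_j(x)y_j.
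\end{equation}
The $\pi_i(x)$ are positive and sum to one. We denote by $\Var_x$ and $\Cov_x$ the variance and covariance of vectors of $\R^N$ with respect to these weights. Differentiation gives
\begin{equation}\label{deriv}
\nabla\pi_i=\pi_iz_i,\qquad K:=\nabla^2F_b=\sum_i\pi_iz_iz_i^T,\qquad \nabla z_i=-K,
\end{equation}
where the Jacobian matrix of a vector field $D$ is denoted by $\nabla D$. The theorem will be deduced from the next lemma, which is the only place where log-concavity enters.

\begin{lemma}\label{lemkey}
Let $m(dx)=e^{-V(x)}dx$ be a probability measure on $\R^d$ with $V$ smooth and convex. Let $S$ be a symmetric matrix and $a_i(x)=\ip{Sz_i(x)}{z_i(x)}$ for $1\le i\le N$. Then
$$\min_{h\in\R^N}\int\Var_x\big(a(x)-h\big)\,m(dx)\le2\int\tr(SKSK)\,dm.$$
\end{lemma}

\begin{proof}
We may assume $N\ge2$. Let $\cH$ be the Hilbert space of functions $k:\R^d\to\R^N$ with scalar product $(k,k')=\int\sum_i\pi_ik_ik_i'\,dm$ and norm $\|\cdot\|$, and let
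$$\cH_0=\Big\{k\in\cH:\ \sum_i\pi_ik_i=0\ \text{ a.e., and }\int\pi_ik_i\,dm=0\ \text{ for all }i\Big\}.$$
The function $a$ is bounded. The quantity to be minimized is a non-negative quadratic polynomial in $h$, so it has a minimizer $h^\star$. Put $k_i=a_i-h^\star_i-\sum_j\pi_j(a_j-h^\star_j)$. The minimum equals $\|k\|^2$, and the first order conditions read $\int\pi_ik_i\,dm=0$. Hence $k\in\cH_0$ and $\|k\|^2=(k,a)$. It is therefore enough to prove that
\begin{equation}\label{goal}
(w,a)^2\le2\,\|w\|^2\int\tr(SKSK)\,dm\qquad\text{for all }w\in\cH_0.
\end{equation}

For $\varphi\in C_c^\infty(\R^d;\R^N)$, define
\begin{equation}\label{defL}
D_i=\nabla\varphi_i-\sum_j\pi_j\nabla\varphi_j,\qquad (\cL\varphi)_i=-\frac{\dv(\pi_ie^{-V}D_i)}{\pi_ie^{-V}}.
\end{equation}
The fields $D_i$ are smooth, compactly supported, and satisfy $\sum_i\pi_iD_i=0$. Thus $\cL\varphi\in\cH_0$. By Lemma~\ref{lemdense} below, the functions $\cL\varphi$ are dense in $\cH_0$, and it suffices to check~\eqref{goal} for $w=\cL\varphi$.

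We first bound $\|\cL\varphi\|$ from below. The function $-\log(\pi_ie^{-V})$ has Hessian $\nabla^2V+K\ge K$. Applying Lemma~\ref{lembochner} to each field $D_i$ and summing over $i$, we get
\begin{equation}\label{boch}
\|\cL\varphi\|^2\ge\int\sum_i\pi_i\Big(\tr\big((\nabla D_i)^2\big)+\ip{KD_i}{D_i}\Big)\,dm.
\end{equation}
Let $M=\sum_i\pi_iD_iz_i^T$. Differentiating $\sum_i\pi_iD_i=0$ and using~\eqref{deriv}, we obtain $\sum_i\pi_i\nabla D_i=-M$. Consequently the matrices
$$E_i:=\nabla D_i+M=\sum_j\pi_j\nabla(D_i-D_j)=\sum_j\pi_j\nabla^2(\varphi_i-\varphi_j)$$
are symmetric and satisfy $\sum_i\pi_iE_i=0$. It follows that
$$\sum_i\pi_i\tr\big((\nabla D_i)^2\big)=\sum_i\pi_i\tr(E_i^2)+\tr(M^2)\ge\tr(M^2)=\sum_{i,j}\pi_i\pi_j\ip{D_i}{z_j}\ip{D_j}{z_i}.$$
On the other hand, $\sum_i\pi_i\ip{KD_i}{D_i}=\sum_{i,j}\pi_i\pi_j\ip{D_i}{z_j}^2$. These two sums combine into a sum of squares, and~\eqref{boch} yields
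\begin{equation}\label{square}
\|\cL\varphi\|^2\ge\frac12\int\sum_{i,j}\pi_i\pi_j\big(\ip{D_i}{z_j}+\ip{D_j}{z_i}\big)^2\,dm.
\end{equation}

We now compute $(\cL\varphi,a)$. By~\eqref{deriv}, $\nabla a_i=-2KSz_i$. Integrating by parts, and then using the symmetry of $\ip{Sz_i}{z_j}$ in $(i,j)$, we find
\begin{align*}
(\cL\varphi,a)=\int\sum_i\pi_i\ip{D_i}{\nabla a_i}\,dm
&=-2\int\sum_{i,j}\pi_i\pi_j\ip{D_i}{z_j}\ip{Sz_i}{z_j}\,dm\\
&=-\int\sum_{i,j}\pi_i\pi_j\big(\ip{D_i}{z_j}+\ip{D_j}{z_i}\big)\ip{Sz_i}{z_j}\,dm.
\end{align*}
Since $\sum_{i,j}\pi_i\pi_j\ip{Sz_i}{z_j}^2=\tr(SKSK)$, the Cauchy--Schwarz inequality and~\eqref{square} give~\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Using the same standard Gaussian vector for both measures shows that
\begin{equation}\label{cont}
W_2(\mu_\Sigma,\mu_{\Sigma'})\le\big|\Sigma^{1/2}-(\Sigma')^{1/2}\big|,
\end{equation}
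where $|\cdot|$ is the Hilbert--Schmidt norm. Moreover, finitely supported measures are dense in $\cP_2(\R^d)$. It is thus enough to prove the concavity of $\Sigma\mapsto C(\mu_\Sigma,\nu)$ on the positive definite matrices when $\nu=\sum_{i=1}^Np_i\delta_{y_i}$ with positive weights. Define
$$J(\Sigma,b)=\sum_ip_ib_i+\int F_b\,d\mu_\Sigma,\qquad \Phi(\Sigma)=\inf_{b\in\R^N}J(\Sigma,b).$$
Let $R=\max_i|y_i|$. All the functions $F_b$ are $R$-Lipschitz, so $\Phi$ is continuous by~\eqref{cont}. The infimum is attained. Indeed, $J$ does not change when a constant is added to all the $b_i$, and
$$J(\Sigma,b)\ge\sum_ip_i\big(b_i-\min_jb_j\big)-R\int|x|\,d\mu_\Sigma.$$

We claim that $\Phi$ is concave. Fix a positive definite $\Sigma$, a symmetric matrix $S$ and a minimizer $b$ of $J(\Sigma,\cdot)$. For $h\in\R^N$ and small $|t|$, set $j(t)=J(\Sigma+tS,b+th/2)$. Then $j(t)\ge\Phi(\Sigma+tS)$, with equality at $t=0$.

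Write $\Delta_S=\sum_{\alpha,\beta}S_{\alpha\beta}\partial_\alpha\partial_\beta$. For a smooth function $F$ whose derivatives of every positive order are bounded, the heat equation gives $\frac d{dt}\int F\,d\mu_{\Sigma+tS}=\frac12\int\Delta_SF\,d\mu_{\Sigma+tS}$. The derivatives of every positive order of $(x,b)\mapsto F_b(x)$ are bounded. Hence $j$ is smooth and
$$j''(0)=\int\Big(\frac14\Delta_S^2F_b+\Delta_S\dot F+\ddot F\Big)\,d\mu_\Sigma,$$
where the dots denote derivatives of $t\mapsto F_{b+th/2}$ at $t=0$. We evaluate the three terms with the notation of Lemma~\ref{lemkey}. The derivatives of $F_b$ at $x$ are the cumulants of $\sum_i\pi_i(x)\delta_{y_i}$. The formula for the fourth cumulant gives
$$\Delta_S^2F_b=\sum_i\pi_ia_i^2-(\tr SK)^2-2\tr(SKSK)=\Var_x(a)-2\tr(SKSK).$$
Next, $\Delta_SF_b=\sum_i\pi_i\ip{Sz_i}{z_i}$ and $\dot\pi_i=-\frac12\pi_i(h_i-\sum_l\pi_lh_l)$. Since $\dot z_i$ does not depend on $i$ and $\sum_i\pi_iz_i=0$, we get $\Delta_S\dot F=-\frac12\Cov_x(a,h)$. Last, $\ddot F=\frac14\Var_x(h)$. Altogether,
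$$j''(0)=\frac14\int\Big(\Var_x(a-h)-2\tr(SKSK)\Big)\,d\mu_\Sigma.$$
The measure $\mu_\Sigma$ is log-concave with a smooth positive density. By Lemma~\ref{lemkey}, we can choose $h$ such that $j''(0)\le0$. The claim now follows from Lemma~\ref{lemtouch}, applied along segments of positive definite matrices.

Let $\Phi_\varepsilon$ be the function $\Phi$ associated with the points $y_i/\varepsilon$. We have
$$\max_ic_i\le\varepsilon\log\sum_ie^{c_i/\varepsilon}\le\max_ic_i+\varepsilon\log N\qquad\text{for }c\in\R^N.$$
By~\eqref{dual}, this implies $C(\mu_\Sigma,\nu)\le\varepsilon\Phi_\varepsilon(\Sigma)\le C(\mu_\Sigma,\nu)+\varepsilon\log N$. Thus $\Sigma\mapsto C(\mu_\Sigma,\nu)$ is a limit of concave functions.
\end{proof}

\subsection{Dimension $d=1$}\label{secd1}

On the line, the second derivative is explicit. The following elementary computation makes the link with the theorem of Lewis and Thompson and will be used in Section~\ref{secconv}. Recall that if $m\in\cP_2(\R)$ has quantile function $q$ and $u\in(0,1)$, then
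\begin{equation}\label{cvar}
C\big(m,u\delta_0+(1-u)\delta_1\big)=\int_u^1q(v)\,dv=\min_{c\in\R}\Big\{(1-u)c+\int(x-c)^+\,m(dx)\Big\},
\end{equation}
and the minimum is attained at $c=q(u)$.

\begin{lemma}\label{lemd1}
Let $m\in\cP_2(\R)$. For $s>0$, let $f_s$ and $q_s$ be the density and the quantile function of $m*\gamma_s$, and let $Q_s(u)=\int_u^1q_s(v)\,dv$. For each $u\in(0,1)$, the function $s\mapsto Q_s(u)$ is smooth, and
$$\partial_sQ_s(u)=\frac12f_s(q_s(u)),\qquad \partial_s^2Q_s(u)=\frac14\big(f_s\cdot(\log f_s)''\big)(q_s(u)).$$
\end{lemma}

\begin{proof}
The density is positive, smooth in $(s,x)$, and solves $\partial_sf_s=\frac12f_s''$. By the implicit function theorem applied to $\int_{-\infty}^{q_s(u)}f_s=u$, the quantile is smooth in $s$ and $\partial_sq_s=-(f_s'/2f_s)(q_s)$. In~\eqref{cvar}, the derivative in $c$ vanishes at the minimizer, and the derivative in $s$ of $\int(x-c)^+f_s(x)\,dx$ is $\frac12f_s(c)$. This gives the first formula. Differentiating again, we obtain $\partial_s^2Q_s=\frac14\big(f_s''-(f_s')^2/f_s\big)(q_s)$.
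\end{proof}

\section{Averages and Wasserstein projections in the convex order}\label{seccx}

For probability measures with finite first moments, $\eta\lecx m$ means that $\int\phi\,d\eta\le\int\phi\,dm$ for all convex $\phi:\R^d\to\R$. By Strassen's theorem~\cite{Strassen}, this holds if and only if there are $M\sim\eta$ and $Z\sim m$ with $\E[Z\mid M]=M$. For $p\ge1$ and $\nu$ with a finite moment of order $p$, we set
$$\underline W_p(\nu,m)=\inf_{\eta\lecx m}W_p(\nu,\eta).$$
This is the distance from $\nu$ to its Wasserstein projection on the measures dominated by $m$, in the sense of~\cite{ACJ}. We consider three properties of a measure $\mu\in\cP_2(\R^d)$.

\begin{itemize}
\item[(W)] For every $\nu\in\cP_2(\R^d)$, the function $\Sigma\mapsto W_2^2(\mu_\Sigma,\nu)$ is convex on $\cS_+$.
\item[(O)] For all $\Sigma_0,\Sigma_1\in\cS_+$ and $\lambda\in(0,1)$, and for \emph{every} coupling of $Z_0\sim\mu_{\Sigma_0}$ and $Z_1\sim\mu_{\Sigma_1}$,
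$$\Law\big((1-\lambda)Z_0+\lambda Z_1\big)\lecx\mu_{(1-\lambda)\Sigma_0+\lambda\Sigma_1}.$$
\item[(P)] For every $\nu\in\cP_2(\R^d)$, the function $\Sigma\mapsto\underline W_2(\nu,\mu_\Sigma)$ is convex on $\cS_+$.
\end{itemize}

\begin{proposition}\label{propequiv}
For $\mu\in\cP_2(\R^d)$, the properties \textup{(W)}, \textup{(O)} and \textup{(P)} are equivalent. They imply that $\Sigma\mapsto\underline W_p(\nu,\mu_\Sigma)$ is convex for every $p\ge1$ and every $\nu$ with a finite moment of order $p$.
\end{proposition}

By Theorem~\ref{thmmain}, all these conclusions hold for log-concave $\mu$. In particular, the set of covariances $\Sigma$ such that $\nu\lecx\mu_\Sigma$ is then convex. The first implication below uses the known relation between the convex order and maximal covariances, for which we refer to Wiesel and Zhang~\cite{WZ}.

\begin{proof}
We write $\Sigma_\lambda=(1-\lambda)\Sigma_0+\lambda\Sigma_1$.

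Assume (W) and let $Z=(1-\lambda)Z_0+\lambda Z_1$ be as in (O). By monotone convergence, it suffices to test the convex order on functions $\phi(x)=\max_{i\le N}(\ip{y_i}x-b_i)$ with distinct $y_i$. Let $\iota$ be the smallest index attaining this maximum at $Z$, and let $\nu$ be the law of $y_\iota$. Then
\begin{align*}
\E\phi(Z)&=(1-\lambda)\E\ip{y_\iota}{Z_0}+\lambda\E\ip{y_\iota}{Z_1}-\E b_\iota\\
&\le(1-\lambda)C(\mu_{\Sigma_0},\nu)+\lambda C(\mu_{\Sigma_1},\nu)-\E b_\iota
\le C(\mu_{\Sigma_\lambda},\nu)-\E b_\iota\le\int\phi\,d\mu_{\Sigma_\lambda}.
\end{align*}
The last inequality comes from $\ip{y_i}x\le\phi(x)+b_i$. This proves (O).

Assume (O), and let $\eta_k\lecx\mu_{\Sigma_k}$ with $W_p(\nu,\eta_k)<\infty$ for $k=0,1$. By gluing, we construct $Y\sim\nu$ and $M_k\sim\eta_k$ such that $\|Y-M_k\|_{L^p}=W_p(\nu,\eta_k)$. Given $(Y,M_0,M_1)$, we draw $Z_k$ from a martingale kernel that sends $\eta_k$ to $\mu_{\Sigma_k}$, evaluated at $M_k$. Then $\E[Z_k\mid Y,M_0,M_1]=M_k$. By Jensen's inequality and (O),
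$$\Law\big((1-\lambda)M_0+\lambda M_1\big)\lecx\Law\big((1-\lambda)Z_0+\lambda Z_1\big)\lecx\mu_{\Sigma_\lambda}.$$
Minkowski's inequality gives $\underline W_p(\nu,\mu_{\Sigma_\lambda})\le(1-\lambda)W_p(\nu,\eta_0)+\lambda W_p(\nu,\eta_1)$. Taking the infimum over $\eta_0$ and $\eta_1$ proves the last assertion of the proposition, and in particular (P).

Assume (P), and let $Y\sim\nu\in\cP_2(\R^d)$. The case $\nu=\delta_0$ is trivial, so we suppose that $\kappa=\|Y\|_{L^2}>0$. If $\eta\lecx\mu_\Sigma$, gluing a martingale kernel as above shows that $C(\eta,\nu)\le C(\mu_\Sigma,\nu)$. Denote by $\nu^r$ the law of $rY$ for $r>0$. By~\eqref{defC}, and with the choice $\eta=\mu_\Sigma$ for the upper bound,
$$0\le\underline W_2^2(\nu^r,\mu_\Sigma)-\big(r^2\kappa^2-2rC(\mu_\Sigma,\nu)\big)\le\int|x|^2\,d\mu_\Sigma.$$
Hence $\underline W_2(\nu^r,\mu_\Sigma)-r\kappa\to-C(\mu_\Sigma,\nu)/\kappa$ as $r\to\infty$. The limit is convex in $\Sigma$, which is (W).
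\end{proof}

\section{Characterization of log-concave measures}\label{secconv}

Testing (W) with measures $\nu$ carried by two points only gives information on the one-dimensional marginals of $\mu$. Property (O) gives access to conditional laws on lines, and this leads to the converse of Theorem~\ref{thmmain}.

\begin{theorem}\label{thmchar}
A measure $\mu\in\cP_2(\R^d)$ is log-concave if and only if it has one of the equivalent properties \textup{(W)}, \textup{(O)}, \textup{(P)}.
\end{theorem}

\begin{proof}
By Theorem~\ref{thmmain} and Proposition~\ref{propequiv}, it remains to show that (O) implies log-concavity. Fix $\varepsilon>0$ and let $f$ be the smooth positive density of $\mu_{\varepsilon I}$. Fix a unit vector $e$, and write $x=(x_1,x')$ in an orthonormal basis whose first vector is $e$. We will prove that $\partial_1^2\log f\le0$. When $d=1$, the variable $x'$ is simply absent.

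For $s>0$, let $m_s=\mu_{\varepsilon I+(s-\varepsilon)ee^T}$. The law of $x'$ under $m_s$ does not depend on $s$ and has a positive density. The conditional law of $x_1$ given $x'$ is $m^{x'}*\gamma_s$, where $m^{x'}\in\cP_2(\R)$ is the first marginal of the probability measure proportional to $e^{-|x'-w'|^2/(2\varepsilon)}\mu(dw)$. We denote by $q_s(u|x')$ and $Q_s(u|x')$ the functions of Lemma~\ref{lemd1} for $m=m^{x'}$.

Let $X'$ have the common law of $x'$, and let $U$ be independent of $X'$ and uniform on $(0,1)$. Then $(q_s(U|X'),X')\sim m_s$ for every $s$. For $0<\delta<\varepsilon$, property (O) shows that the law of
$$Z=(Z^1,X'),\qquad Z^1=\tfrac12\big(q_{\varepsilon-\delta}(U|X')+q_{\varepsilon+\delta}(U|X')\big),$$
is dominated by $m_\varepsilon$ in the convex order. On an extension of the probability space, there is thus $T=(T^1,T')\sim m_\varepsilon$ with $\E[T\mid Z]=Z$. The vectors $T'$ and $X'$ have the same law, so that
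$$\E|T'-X'|^2=\E|T'|^2-\E|X'|^2=0.$$
By the conditional Jensen inequality, almost surely and for all rational $c$,
$$\E[(Z^1-c)^+\mid X']\le\E[(T^1-c)^+\mid X']=\int(x_1-c)^+\,(m^{X'}*\gamma_\varepsilon)(dx_1).$$
Given $X'=x'$, the quantile function of $Z^1$ is $\frac12(q_{\varepsilon-\delta}(\cdot|x')+q_{\varepsilon+\delta}(\cdot|x'))$. From~\eqref{cvar} we deduce that, for almost every $x'$ and all $u\in(0,1)$,
$$\tfrac12\big(Q_{\varepsilon-\delta}(u|x')+Q_{\varepsilon+\delta}(u|x')\big)\le Q_\varepsilon(u|x').$$

We let $\delta\to0$ along a sequence and apply Lemma~\ref{lemd1}. The density of $m^{x'}*\gamma_\varepsilon$ is proportional to $f(\cdot,x')$, and its quantile function maps $(0,1)$ onto $\R$. Therefore $\partial_1^2\log f(x_1,x')\le0$ for almost every $x'$ and all $x_1$, and then everywhere by continuity. Since $e$ is arbitrary, $\mu_{\varepsilon I}$ is log-concave. So is its weak limit $\mu$ as $\varepsilon\to0$.
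\end{proof}

\section{Laguerre partitions with prescribed masses}\label{seclag}

\subsection{Monotonicity of the weighted perimeter}

Let $\mu\in\cP_2(\R^d)$, and let $\nu=\sum_{i=1}^Np_i\delta_{y_i}$ have $N\ge2$ distinct atoms. For $\Sigma$ positive definite, let $f_\Sigma$ be the density of $\mu_\Sigma$, let $b$ be a minimizer in~\eqref{dual} for $m=\mu_\Sigma$, and put $\psi(x)=\max_i(\ip{y_i}x-b_i)$. The Laguerre cells $L_i=\{x:\psi(x)=\ip{y_i}x-b_i\}$ satisfy $\mu_\Sigma(L_i)=p_i$. They do not depend on the choice of $b$, by uniqueness of the optimal transport map. We define
$$A(\Sigma)=\sum_{i<j}\frac{(y_i-y_j)(y_i-y_j)^T}{|y_i-y_j|}\int_{L_i\cap L_j}f_\Sigma\,d\sigma,$$
where $\sigma$ is the $(d-1)$-dimensional Hausdorff measure. The trace of $A(\Sigma)$ is the perimeter of the partition, the interface between $L_i$ and $L_j$ having weight $|y_i-y_j|$. Such matrices of interface areas are central in the work of Milman and Neeman~\cite{MN} on Gaussian partitions.

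\begin{theorem}\label{thmlag}
If $\mu$ is log-concave, then for every positive definite $\Sigma$ and every $\Sigma'\in\cS_+$,
\begin{equation}\label{tangent}
C(\mu_{\Sigma'},\nu)\le C(\mu_\Sigma,\nu)+\tfrac12\tr\big(A(\Sigma)(\Sigma'-\Sigma)\big).
\end{equation}
Consequently, for all positive definite $\Sigma$ and $\Sigma'$,
\begin{equation}\label{mono}
\tr\Big(\big(A(\Sigma')-A(\Sigma)\big)(\Sigma'-\Sigma)\Big)\le0.
\end{equation}
Conversely, if $\mu\in\cP_2(\R^d)$ satisfies~\eqref{mono} for all $\Sigma,\Sigma'$ and $\nu$, then $\mu$ is log-concave.
\end{theorem}

For $d=1$ and $N=2$, the inequality~\eqref{mono} says that the density at each quantile does not increase when Gaussian noise is added. We thus recover the Gaussian case of the theorem of Lewis and Thompson.

\begin{proof}
Fix $\Sigma$, the corresponding $b$ and $\psi$, and a symmetric matrix $S$. By~\eqref{dual}, the function $j(t)=\sum_ip_ib_i+\int\psi\,d\mu_{\Sigma+tS}$ is not smaller than $c(t)=C(\mu_{\Sigma+tS},\nu)$, and $j(0)=c(0)$. The gradient of $\psi$ is constant in each cell and jumps by $y_i-y_j$ across $L_i\cap L_j$, in the direction normal to this interface. Hence the distributional Hessian of $\psi$ is a measure whose integral against $f_\Sigma$ is $A(\Sigma)$. Writing $\mu_{\Sigma+tS}=\mu_{\Sigma/2+tS}*\gamma_{\Sigma/2}$ and applying the heat equation to the smooth function $\psi*\gamma_{\Sigma/2}$, we get
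$$j'(0)=\tfrac12\tr(A(\Sigma)S).$$

If $\mu$ is log-concave, take $S=\Sigma'-\Sigma$. The function $c$ is concave on $[0,1]$ by Theorem~\ref{thmmain}, so $c(1)-c(0)\le c'(0+)\le j'(0)$. This is~\eqref{tangent}. Exchanging $\Sigma$ and $\Sigma'$ and adding the two inequalities gives~\eqref{mono}.

Conversely, consider a segment of positive definite matrices $\Sigma+tS$. By~\eqref{cont}, $c$ is locally Lipschitz. At each point where $c$ is differentiable, the comparison with the upper function constructed at that point gives $c'(t)=\frac12\tr(A(\Sigma+tS)S)$. Under~\eqref{mono}, this expression is non-increasing in $t$, so $c$ is concave. Property (W) follows by approximation, as at the beginning of the proof of Theorem~\ref{thmmain}, and we conclude by Theorem~\ref{thmchar}.
\end{proof}

\begin{corollary}\label{corper}
Let $\mu$ be log-concave. The weighted perimeter $P(s)=\tr A(sI)$ is non-increasing in $s>0$. If moreover $\mu$ is centered, then
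\begin{equation}\label{lower}
C(\gamma_I,\nu)^2\le P(s)\big(2C(\mu_{sI},\nu)-sP(s)\big)\le2P(s)\,C(\mu_{sI},\nu).
\end{equation}
\end{corollary}

\begin{proof}
The first assertion is a special case of~\eqref{mono}. Let $(G,Y)$ be optimal for $C(\gamma_I,\nu)$, and let $X\sim\mu$ be independent of this pair. As $X$ is centered, we have for all $r\ge0$
$$\sqrt r\,C(\gamma_I,\nu)=\E\ip{X+\sqrt rG}Y\le C(\mu_{rI},\nu)\le C(\mu_{sI},\nu)+\tfrac12(r-s)P(s),$$
by~\eqref{tangent}. Since $N\ge2$, we have $P(s)>0$. The choice $\sqrt r=C(\gamma_I,\nu)/P(s)$ gives~\eqref{lower}.
\end{proof}

\subsection{Two explicit examples}

\begin{example}
The constant $2$ in the right-hand side of~\eqref{lower} cannot be lowered. Let $d=1$, let $\mu$ be the centered exponential law with density $e^{-(x+1)}1_{\{x>-1\}}$, and let $\nu=(1-p)\delta_0+p\delta_1$. As $s\to0$, $P(s)$ tends to the density of $\mu$ at its quantile of order $1-p$, which is $p$. By~\eqref{cvar}, $C(\mu_s,\nu)$ tends to $p\log(1/p)$. On the other hand, $C(\gamma_1,\nu)$ is the standard normal density at its quantile of order $1-p$, and is equivalent to $p\sqrt{2\log(1/p)}$ as $p\to0$. The ratio of the two extreme terms of~\eqref{lower} therefore tends to $1$ when $s\to0$ and then $p\to0$.
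\end{example}

\begin{example}
Let $X$ be a log-concave vector of $\R^d$ whose law is invariant under cyclic shifts of the coordinates, and let $G$ be an independent standard Gaussian vector. Take for $\nu$ the uniform law on the canonical basis. The function minimized in~\eqref{dual} for $m=\Law(X+\sqrt sG)$ is convex in $b$, and it is invariant under cyclic shifts of $b$ and under the addition of constants. Thus $b=0$ is optimal, and Theorem~\ref{thmmain} shows that
$$s\mapsto\E\max_{1\le i\le d}\big(X_i+\sqrt s\,G_i\big)$$
is concave. The invariance serves to keep the masses of the cells fixed, and it cannot be dropped. For the constant vector $X=(1,0)$, the expectation equals $1+\E[(\sqrt{2s}\,G_1-1)^+]$, which is increasing and has zero slope at the origin.
\end{example}

\subsection{Further directions}

Two questions are not settled here. First, the proof of Theorem~\ref{thmchar} adds noise in one direction at a time. In dimension $d\ge2$, we do not know whether the convexity of $s\mapsto W_2^2(\mu_{sI},\nu)$ for all $\nu$ already forces $\mu$ to be log-concave. Second, the theorem of Lewis and Thompson allows arbitrary independent noise, whereas we only treat Gaussian noise. A natural test case is whether $n\mapsto W_2^2(\mu^{*n},\nu)$ is a convex sequence for every log-concave $\mu$ on $\R^d$.

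\appendix
\section{Technical lemmas}

The first lemma is the classical integrated Bochner identity for vector fields.

\begin{lemma}\label{lembochner}
Let $U:\R^d\to\R$ be smooth and let $D$ be a smooth compactly supported vector field. Then
$$\int\big(\dv D-\ip{\nabla U}D\big)^2e^{-U}dx=\int\Big(\tr\big((\nabla D)^2\big)+\ip{\nabla^2U\,D}D\Big)e^{-U}dx.$$
\end{lemma}

\begin{proof}
We sum over repeated indices and put $k=(\partial_\alpha-\partial_\alpha U)D^\alpha$. Integration by parts gives $\int k^2e^{-U}=-\int D^\beta\partial_\beta k\,e^{-U}$. Moreover,
$$\partial_\beta k=(\partial_\alpha-\partial_\alpha U)\partial_\beta D^\alpha-(\partial_\alpha\partial_\beta U)D^\alpha.$$
A second integration by parts turns $-\int D^\beta(\partial_\alpha-\partial_\alpha U)\partial_\beta D^\alpha\,e^{-U}$ into $\int\partial_\alpha D^\beta\,\partial_\beta D^\alpha\,e^{-U}$, which proves the identity.
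\end{proof}

\begin{lemma}\label{lemdense}
In the setting of the proof of Lemma~\ref{lemkey}, the space $\{\cL\varphi:\varphi\in C_c^\infty(\R^d;\R^N)\}$ is dense in $\cH_0$.
\end{lemma}

\begin{proof}
Let $w\in\cH_0$ be orthogonal to all the $\cL\varphi$. We have to show that $w=0$. The weights $\pi_ie^{-V}$ are positive and continuous, so $w$ is locally square integrable. Let $B$ be the smooth symmetric $N\times N$ matrix field with entries $B_{ij}=e^{-V}(\pi_i\delta_{ij}-\pi_i\pi_j)$. Its quadratic form at $x$ is $e^{-V(x)}\Var_x$, and its kernel consists of the constant vectors. By~\eqref{defL},
$$0=(\cL\varphi,w)=-\sum_{i,j}\int w_i\dv(B_{ij}\nabla\varphi_j)\,dx.$$
Set $v_i=w_i-w_N$, so that $v_N=0$. Since the columns of $B$ sum to zero, we obtain in the sense of distributions
\begin{equation}\label{harm}
\sum_\alpha\partial_\alpha(B\,\partial_\alpha v)=0.
\end{equation}
Let $\hat v=(v_1,\dots,v_{N-1})$, and let $\hat B$ be the corresponding block of $B$, which is positive definite. The first $N-1$ equations in~\eqref{harm} can be written as
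$$\Delta\hat v=-\hat B^{-1}\sum_\alpha(\partial_\alpha\hat B)\,\partial_\alpha\hat v.$$
By local regularity for the Laplacian, $\hat v\in H^r_{\rm loc}$ implies $\hat v\in H^{r+1}_{\rm loc}$ for every integer $r\ge0$. Hence $v$ is smooth.

For $\chi\in C_c^\infty(\R^d)$, we test~\eqref{harm} against $\chi^2v$ and get
$$\int\chi^2\sum_\alpha\Var_x(\partial_\alpha v)\,dm=-2\int\chi\sum_\alpha\partial_\alpha\chi\,\Cov_x(v,\partial_\alpha v)\,dm.$$
We have $\Var_x(v)=\Var_x(w)=\sum_i\pi_iw_i^2$. The Cauchy--Schwarz inequality therefore yields
$$\int\chi^2\sum_\alpha\Var_x(\partial_\alpha v)\,dm\le4\int|\nabla\chi|^2\Var_x(v)\,dm\le4\sup|\nabla\chi|^2\,\|w\|^2.$$
Taking $\chi=\chi_0(\cdot/r)$ with $\chi_0=1$ near the origin and letting $r\to\infty$, we find that $\Var_x(\partial_\alpha v)=0$ for all $x$ and $\alpha$. As $v_N=0$, each $v_i$ is constant. Finally, the two conditions that define $\cH_0$ give
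$$\|w\|^2=\int\sum_i\pi_iw_i(w_N+v_i)\,dm=\sum_iv_i\int\pi_iw_i\,dm=0.\qedhere$$
\end{proof}

\begin{lemma}\label{lemtouch}
Let $\phi$ be continuous on an open interval. Assume that for each $t_0$ there is a $C^2$ function $j$, defined near $t_0$, such that $j\ge\phi$, $j(t_0)=\phi(t_0)$ and $j''(t_0)\le0$. Then $\phi$ is concave.
\end{lemma}

\begin{proof}
Otherwise, on some compact interval, $\phi$ is strictly below its chord at some point. The same holds for $\phi(t)-\delta t^2$ if $\delta>0$ is small. Let $\ell$ be the chord of the latter function. Then $\phi(t)-\delta t^2-\ell(t)$ attains its minimum at an interior point $t_0$. The function $j(t)-\delta t^2-\ell(t)$ has a local minimum at $t_0$ as well, so that $j''(t_0)\ge2\delta$. This is a contradiction.
\end{proof}

\end{document}
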